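\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Mixed Edge States and Broken Boosts in Self-Dual Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gauss law of self-dual gravity leaves behind the Sky group of maps from the sphere at infinity to $SL(2,\C)$. Balachandran, de Queiroz and Momen argued that its edge states are superselected and mixed, but passed to $SO(3)$ to retain unitarity. We construct unitary representations of the full Sky group, containing a Wilson line, in which the observables form a factor of type $\mathrm{III}_1$. Every state in them is mixed. They carry three superselected labels: a direction, a measure on the sphere and a temperature. We also prove that a group of Lorentz transformations can fix an edge state spread over the whole sphere if and only if it lies in a little group, $SO(3)$ or $E(2)$. No boost survives, even when accompanied by a gauge transformation, and the only Lorentz invariant state of the Sky group is the trivial one.
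\end{abstract}

\section{Introduction}

When observables commute with a non-abelian group, a vector can define a mixed state on them. A simple example is $\C^2\otimes\C^2$, with $SU(2)$ acting on the first factor and the observables on the second. The vector
\be
\cos\theta\,|\!\uparrow\uparrow\rangle+\sin\theta\,|\!\downarrow\downarrow\rangle
\ee
is a non-singlet for every $\theta$. On the observables it is the density matrix $\mathrm{diag}(\cos^2\theta,\sin^2\theta)$, which is mixed for most $\theta$ but pure for $\theta=0$. Mixedness here is a property of the vector. It becomes a property of a whole superselection sector only if the group has a factor representation with no irreducible subrepresentation. Compact groups have none, and neither has $SL(2,\C)$.

Self-dual gravity supplies a much larger group. Balachandran, de Queiroz and Momen \cite{BQM} pointed out that its Gauss law leaves the Sky group $\G$ of maps $S^2_\infty\to SL(2,\C)$ acting on quantum states. They created edge states with a Wilson line in a direction $\hat n$, and argued that $\hat n$ is superselected and that non-singlet states are mixed. Since the connection is complex, they left unitarity open and discussed mixedness for $SO(3)$-valued transformations only.

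We keep the whole group and prove two results.

\begin{itemize}
\item[(A)] Let $\hat n\in S^2_\infty$ and $T>0$, and let $m$ be a measure with smooth positive density on $S^2_\infty\setminus\{\hat n\}$, of infinite mass, with $\int|x-\hat n|^2dm<\infty$. There is a strongly continuous unitary representation of $\G$, with a Wilson line along $\hat n$, whose commutant is a factor of type $\mathrm{III}_1$. All normal states on this algebra of observables are mixed. Different triples $(\hat n,m,T)$ give different superselection sectors.

\item[(B)] A subgroup of the connected Lorentz group fixes a state on $\G$ whose support is the whole sphere if and only if it is conjugate to a subgroup of $SO(3)$ or $E(2)$. The condition remains necessary if each Lorentz transformation may be accompanied by an arbitrary element of $\G$. Every one-parameter subgroup of $SO(3)$ or $E(2)$ fixes a state in one of the sectors (A). The only Lorentz invariant state on $\G$ is the trivial one.
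\end{itemize}

Section 2 describes the Sky group and explains why the construction of \cite{BQM} has to be changed. Section 3 recalls a known Fock representation. Section 4 builds the new sectors, and section 5 finds their observables, proving (A). Section 6 proves (B). As in \cite{BQM}, the discussion concerns the edge only. We do not impose the vector and scalar constraints or the reality conditions on bulk fields.

{\it Important Remark:} The Sky group is due to Balachandran and Vaidya \cite{BV}. Following the work on QED in \cite{FMS}, they argued that it breaks Lorentz symmetry because the two do not commute. That alone does not forbid invariant states, which exist for $SU(2)$ \cite{energy}. The same group occurs as the Lorentz corner symmetry of tetrad gravity \cite{FGP}, where it is represented on finitely many punctures. Irreducible representations without punctures were found by Vershik, Gelfand and Graev \cite{VGG,VG}, and they are our starting point. Type III representations, including thermal ones, are known for {\it compact} structure groups over a one-dimensional or non-compact base \cite{III,JN}, and we borrow from there the idea of a thermodynamic limit. The algebras of \cite{KKS} concern bulk fields and diffeomorphism edge modes instead. We know of no earlier proof of (A) or (B).

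\section{The Gauss Law and the Sky Group}

The smeared Gauss law operators of self-dual gravity are
\be
Q(\mu)=-\int d^3x\ \mathrm{Tr}\,(\mathcal D_i\mu)\tilde E^i .
\ee
They vanish on physical states if $\mu$ vanishes at infinity. The group which acts effectively is therefore \cite{BQM}
\be
\G=C^\infty(S^2_\infty,G),\qquad G=SL(2,\C).
\ee
We give it the $C^\infty$ topology. It is connected, as $\pi_2(G)=0$. We write $\bar G=G/\{\pm1\}=SO(3,\C)$. Representations are unitary and strongly continuous.

A {\it state on} $\G$ is a function $\omega(g)=\langle\Omega,U(g)\Omega\rangle$, with $\Omega$ a cyclic unit vector of a representation $U$. Equivalently, it is a continuous positive definite function with $\omega(1)=1$. The $g$ with $\omega(g)=1$ are those fixing $\Omega$. They form a subgroup under which $\omega$ is left and right invariant.

For smooth complex functions $f,a$, put
\be
u(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\quad
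\bar u(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix},\quad
h(a)=\begin{pmatrix}e^a&0\\0&e^{-a}\end{pmatrix}.
\ee
If $c$ has no zero on the support of $a$, then
\be
u\Big(\frac{e^a-1}{c}\Big)\,\bar u(c)\,u\Big(\frac{e^{-a}-1}{c}\Big)=\bar u(ce^{-a})\,h(a).
\label{elem}
\ee
For open $O\subset S^2_\infty$, let $\G(O)$ be the normal subgroup generated by the $\exp\mu$ with $\mu$ compactly supported in $O$. A map close to $1$ factors as $\bar u\,h\,u$. So by (\ref{elem}), $\G(O)$ is generated by the $u(f)$ and $\bar u(f)$ with $f$ compactly supported in $O$.

We call $\omega$ {\it trivial on} $O$ if it equals $1$ on $\G(O)$. Since $u$ and $\bar u$ are additive in $f$, a partition of unity shows that there is a largest such $O$. Its complement is the {\it support} of $\omega$. The support is unchanged by inner automorphisms of $\G$, and it is empty only for the trivial state $\omega\equiv1$.

\subsection{On Mixed States}

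Observables are required in \cite{BQM} to commute with the Sky group. We admit all operators that do so:
\be
\mathcal M=U(\G)'',\qquad \mathcal A=\mathcal M' .
\ee
A {\it sector} is a representation for which $\mathcal M$ is a factor. Two sectors are the same if $U(g)\mapsto\tilde U(g)$ extends to an isomorphism of the von Neumann algebras. Otherwise they are disjoint, and no observable of their direct sum connects them.

A normal state on $\mathcal A$ is pure exactly when its support projection is minimal in $\mathcal A$. For a vector $\psi$, this is the projection on the closure of $\mathcal M\psi$. Hence $\psi$ is pure on $\mathcal A$ if and only if it generates an irreducible representation.

The vectors $|I,I_3,\lambda\rangle$ of \cite{BQM} generate irreducible representations of $SO(3)$, so they are pure on its commutant. The convex sums written there consist of different density matrices which define one and the same functional on observables. We seek sectors where $\mathcal A$ has no minimal projection at all.

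\subsection*{Remarks on Unitarity}

The edge states of \cite{BQM} are the three components of $W\tilde E^i|\cdot\rangle$, with $|\cdot\rangle$ invariant under $\G$. Under constant maps they transform in the adjoint representation of $G$. But finite-dimensional unitary representations of $G$ are trivial. If $U$ is unitary, these three vectors therefore vanish.

We keep the Wilson line and give up the invariant vector. By a {\it Wilson line along} $\hat n$ we mean a matrix $W$ of commuting normal operators, with joint spectral measure on $\bar G$, such that
\be
U(g)^*\,W\,U(g)=g(\hat n)\,W .
\label{wilson}
\ee
Its presence excludes $\G$-invariant vectors, since one would give an invariant probability measure on the non-compact group $\bar G$.

\section{The Fock Representation}

This section follows \cite{VGG,VG}. We include the proof of irreducibility, as we need it in a local form.

Let $\mathcal K$ be the Hilbert space of complex functions on the Riemann sphere modulo constants, with $\|k\|^2=\int|dk|^2$. Inner products are antilinear in the first entry. The group $\bar G$ acts by $\pi(w)k=k\circ w^{-1}$. This is its special representation. It is unitary and irreducible, preserves real functions, and has no non-zero $SU(2)$-invariant vector.

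A smooth conformal metric $\gamma$ on the Riemann sphere defines a real cocycle by
\be
(w^{-1})^*\gamma=e^{2b(w)}\gamma,\qquad b(ww')=b(w)+\pi(w)b(w').
\ee
If $b(w)$ is a constant, it is zero, since both metrics have the same area. So $b(w)=0$ in $\mathcal K$ exactly when $w$ is an isometry.

We write $\beta$ for the cocycle of the round metric. It vanishes on $SU(2)$. We reserve $b$ for a fixed metric $e^{2\sigma}\gamma_{\rm round}$ with no isometry but the identity, obtained by uniformising any asymmetric sphere. Then $b(w)=\beta(w)+\pi(w)\sigma-\sigma$, and $b$ is {\it injective} on $\bar G$.

Let $m$ have a smooth positive density on an open set $X\subset S^2_\infty$. Let $\mathcal F$ be the Bose Fock space over $L^2(X,m;\mathcal K)$, with vacuum $\Omega_0$ and second quantisation $\Gamma$. The Weyl operators $D(f)=\exp(a^\dagger(f)-a(f))$ obey
\be
\begin{gathered}
D(f)D(f')=e^{-i\,\im\langle f,f'\rangle}D(f+f'),\\
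D(v)^*D(f)D(v)=e^{2i\,\im\langle v,f\rangle}D(f).
\end{gathered}
\label{weyl}
\ee
For bounded measurable $g:X\to G$ with $\int|g-1|^2dm<\infty$, put
\be
F(g)=D(b\circ g)\,\Gamma(\pi\circ g).
\ee
This is a representation, with no phase since $b$ is real. It is strongly continuous under almost everywhere convergence of uniformly bounded maps with $|g-1|$ dominated in $L^2(m)$.

From now on $B$ denotes an open set with compact closure in $X$. We write $\mathcal F_B$ for the corresponding tensor factor of $\mathcal F$, $\mathcal L(\cdot)$ for all bounded operators, and $\chi_A$ for the indicator of a set $A$. We claim that
\be
F(\G(B))''=\mathcal L(\mathcal F_B).
\label{irr}
\ee

Conjugation by $D(\sigma\chi_B)$ replaces $b$ by $\beta$, so we may use $\beta$. For Borel $A\subset B$, let $w_A$ be the map equal to $w\in G$ on $A$ and to $1$ elsewhere. The algebra contains $F(w_A)$, because $w$ is a product of exponentials and $\chi_A$ is a bounded almost everywhere limit of test functions.

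Divide $B$ into cells and average over an independent $SU(2)$ rotation in each. The resulting projection fixes the vacuum and kills every vector with exactly one quantum in some cell. As the cells shrink it tends strongly to the vacuum projection $P_B$, since $m$ has no atoms. So $P_B$ is in the algebra, and it remains to see that the vacuum is cyclic. Now
\be
\big(e^{m(A)\|\beta(w)\|^2/2}F(w_A)-1\big)\Omega_0=a^\dagger(\beta(w)\chi_A)\,\Omega_0+O(m(A)).
\ee
The errors belonging to disjoint sets are orthogonal. Summing over finer and finer cells of $A$ therefore leaves only the first term. Doing this at once in disjoint sets $A_1,\dots,A_N$ gives the vectors $\prod_i a^\dagger(\beta(w_i)\chi_{A_i})\Omega_0$. They are total, because the $\beta(w)$ span a non-zero invariant, hence dense, subspace of $\mathcal K$. This proves (\ref{irr}).

The proof also identifies $P_B$ as the projection on vectors fixed by all $SU(2)$-valued elements of $\G(B)$. With that definition, for either cocycle,
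\be
P_B\,F(g)\,P_B=\exp\Big(-\frac12\int\|\beta(g(x))\|^2dm\Big)P_B,\qquad g\in\G(B).
\label{measure}
\ee

\section{Thermal Edge States}

Fix $\hat n$ and let $X=S^2_\infty\setminus\{\hat n\}$. We now require
\be
m(X)=\infty,\qquad \int_X|x-\hat n|^2\,dm(x)<\infty .
\label{mcond}
\ee
The first condition gives room for a thermodynamic limit near $\hat n$. The second lets smooth maps act on it.

For each such $m$, fix a measurable $\tau:X\to\R$ which carries $m$ to Lebesgue measure. It exists because $m$ is $\sigma$-finite, infinite and without atoms. In a stereographic coordinate $z=z_1+iz_2$ with $\hat n=\infty$, two examples are
\be
\begin{aligned}
dm&=\pi^{-1/2}e^{-z_2^2}\,d^2z, & &\tau=z_1,\\
dm&=(1+|z|^2)^{-1}d^2z, & &\tau\ \text{a function of}\ |z| .
\end{aligned}
\label{examples}
\ee

Choose a smooth real unit vector $k_0\in\mathcal K$ orthogonal to the finite-dimensional range of the derivative of $b$ at $1$. For $w$ in a compact set,
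\be
\begin{gathered}
\|b(w)\|+\|\pi(w)k_0-k_0\|\le C|w-1|,\\
|\langle k_0+\pi(w)k_0,\,b(w)\rangle|\le C|w-1|^2 .
\end{gathered}
\label{bounds}
\ee
Let $\xi$ be the centred, circular complex, stationary Gaussian process on $\R$ with spectral density
\be
\nu_T(p)=\big(e^{(p^2+1)/T}-1\big)^{-1},
\ee
and set $v(x)=\xi(\tau(x))\,k_0$. The mean of $\|v(x)\|^2$ is a finite constant. So by (\ref{mcond}), almost surely,
\be
\int(1+\|v(x)\|^2)\,|x-\hat n|^2\,dm<\infty .
\label{dom}
\ee

Let $\G_{\hat n}$ be the subgroup with $g(\hat n)=1$. Its elements obey $|g(x)-1|\le C|x-\hat n|$. For them we define
\be
\begin{gathered}
F_v(g)=e^{i\theta}\,D\big(b(g)+\pi(g)v-v\big)\,\Gamma(\pi(g)),\\
\theta=-\int\im\xi(\tau)\,\langle k_0+\pi(g)k_0,\,b(g)\rangle\,dm .
\end{gathered}
\ee
By (\ref{bounds}) and (\ref{dom}), the argument of $D$ is square integrable and $\theta$ converges absolutely. If $v$ is replaced by $v\chi_B$, (\ref{weyl}) shows that this operator is $D(v\chi_B)^*F(g)D(v\chi_B)$. Letting $B$ increase to $X$, we see that $F_v$ is a representation of $\G_{\hat n}$. By dominated convergence it is strongly continuous under pointwise limits of maps obeying a common bound $|g(x)-1|\le C|x-\hat n|$. The same then holds for the direct integral over the law of $v$,
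\be
R(g)=\int^\oplus F_v(g)\,d\mathbb P(v).
\ee

To find the algebra generated by $R$, consider the normal homomorphisms
\be
\iota_B(y)=\int^\oplus D(v\chi_B)^*\,y\,D(v\chi_B)\,d\mathbb P(v),\qquad y\in\mathcal L(\mathcal F_B).
\ee
For $g$ and $f$ supported in $B$, they send $F(g)$ to $R(g)$, and $D(f)$ to
\be
D_T(f)=\int^\oplus e^{2i\,\im\langle v,f\rangle}D(f)\,d\mathbb P(v).
\ee
By (\ref{irr}), the $F(g)$ and the $D(f)$ generate the same algebra. Also, cutting off $\log g$ near $\hat n$ exhibits any $g\in\G_{\hat n}$ as a limit, of the kind just allowed, of maps compactly supported in $X$. Hence
\be
\mathcal R:=R(\G_{\hat n})''=\{D_T(f)\}'' .
\ee

We restrict all these operators to the cyclic subspace $\mathcal H_T$ of $\Omega_T=1\otimes\Omega_0$. The Gaussian integral gives
\be
\langle\Omega_T,D_T(f)\Omega_T\rangle=\exp\Big(-\frac12\langle f,(1+2\rho)f\rangle\Big).
\label{AW}
\ee
Here $\rho$ equals $\nu_T(-i\,d/d\tau)$ on the subspace $\{\phi(\tau(x))k_0\}\cong L^2(\R)$ and vanishes on its complement. Since $\rho$ is bounded, $D_T(f)$ extends strongly continuously to all $f\in L^2(X,m;\mathcal K)$.

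Equation (\ref{AW}) describes a free Bose gas on a line at temperature $T$, tensored with a Fock vacuum. We use the following known theorem \cite{AW,Der}. If $\rho>0$ has some continuous spectrum, the Weyl operators in the GNS representation of (\ref{AW}) generate a factor of type $\mathrm{III}_1$, and its commutant is one too. The Fock part only contributes a type I tensor factor. So $\mathcal R$ and $\mathcal R'$ are factors of type $\mathrm{III}_1$.

Finally, $\G$ is the semidirect product of $\G_{\hat n}$ with the constant maps, and we induce. On $\mathcal H=L^2(\bar G,dw)\otimes\mathcal H_T$, with $dw$ the Haar measure, put
\be
(U(g)\Psi)(w)=R\big(w^{-1}g\,g(\hat n)^{-1}w\big)\,\Psi\big(g(\hat n)^{-1}w\big).
\label{U}
\ee
The group law follows by substitution. Constant maps act by left translations and $\G_{\hat n}$ acts fibrewise, both strongly continuously. Multiplication by $w$ satisfies (\ref{wilson}).

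We have thus obtained {\it a unitary representation of the full Sky group with a Wilson line along $\hat n$.}

\section{On Observables and Superselection Rules}

We first show that the Wilson line can be recovered from the Sky group. The formula
\be
j_B(y)=\int^\oplus\iota_B\big(F(w_B)^*\,y\,F(w_B)\big)\,dw
\ee
defines a normal unital homomorphism on $\mathcal L(\mathcal F_B)$. By (\ref{U}) it sends $F(g)$ to $U(g)$ for $g\in\G(B)$. So by (\ref{irr}) its range lies in $\mathcal M$. In particular, for $f$ supported in $B$, $\mathcal M$ contains
\be
j_B(D(f))=\int^\oplus e^{2i\,\im\langle b(w)\chi_B,f\rangle}\,D_T(\pi(w)^{-1}f)\,dw .
\label{jD}
\ee

Take $f=ik\chi_B/m(B)$ with $k\in\mathcal K$ real, and let $B$ increase to $X$. Then $\|f\|^2=\|k\|^2/m(B)\to0$, so that $D_T(\pi(w)^{-1}f)\to1$ strongly. The phase does not depend on $B$. Therefore
\be
j_B(D(f))\ \longrightarrow\ e^{2i\langle b(w),k\rangle}\otimes1
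\label{recover}
\ee
strongly. Since $b$ is injective, countably many of these functions separate the points of $\bar G$. They generate $L^\infty(\bar G)$. Together with the left translations they generate $\mathcal L(L^2(\bar G))$.

It follows that $\mathcal M=\mathcal L(L^2(\bar G))\,\bar\otimes\,\mathcal N$ for some von Neumann algebra $\mathcal N$, and $\mathcal N\subset\mathcal R$ by (\ref{U}). For $g\in\G_{\hat n}$ and a unit vector $\psi\in L^2(\bar G)$, $\mathcal N$ contains the partial expectation value
\be
\int|\psi(w)|^2\,R(w^{-1}gw)\,dw .
\label{slice}
\ee
This tends to $R(g)$ as $\psi$ concentrates at $1$. So $\mathcal N=\mathcal R$, and
\be
\mathcal M=\mathcal L(L^2(\bar G))\,\bar\otimes\,\mathcal R,\qquad \mathcal A=1\otimes\mathcal R' .
\ee

A type III factor has no minimal projections. We conclude that {\it $U$ is a single sector, its observables form a factor of type $\mathrm{III}_1$, and every vector or density matrix in it is mixed on them.} This is unaffected by tensoring with any Hilbert space on which $\G$ acts trivially.

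Next suppose that $(\hat n,m,T)$ and $(\hat n',m',T')$ give the same sector. Let $\Phi$ be the isomorphism with $\Phi(U(g))=\tilde U(g)$.

Take any $B$ whose closure avoids $\hat n$ and $\hat n'$. Applying $j_B$ shows that (\ref{measure}) holds with $U$ in place of $F$, and with a non-zero projection. That projection is defined by the group alone, so $\Phi$ preserves it. Hence $\int\|\beta(g)\|^2dm=\int\|\beta(g)\|^2dm'$ for all $g\in\G(B)$. Letting $g$ tend to $w_A$ with $w\notin SU(2)$ gives $m=m'$ on $B$. Since $\hat n$ is the only point near which $m$ is infinite, $\hat n=\hat n'$ as well.

Now $\Phi\circ j_B=\tilde j_B$, as both agree on the generators $F(g)$. By (\ref{recover}), $\Phi$ fixes the functions of $w$, and it fixes the translations too. So $\Phi=\mathrm{id}\otimes\Phi_0$. Taking partial expectation values of (\ref{jD}) as in (\ref{slice}), we get $\Phi_0(D_T(f))=D_{T'}(f)$, first for compactly supported $f$ and then for all $f$.

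Put $f_N=\phi(\tau-N)k_0$ with $0\ne\phi\in L^2(\R)$. These vectors tend weakly to zero. Evaluating between the total set of vectors $D_T(f')\Omega_T$ with (\ref{weyl}) and (\ref{AW}), we find the weak limit
\be
D_T(f_N)\ \longrightarrow\ \exp\Big(-\frac12\|\phi\|^2-\langle\phi,\nu_T\phi\rangle\Big)\cdot1 .
\ee
This scalar is preserved by $\Phi_0$ and strictly decreasing in $T$. Hence $T=T'$.

Thus {\it $\hat n$, $m$ and $T$ are all superselected.} This completes the proof of (A). The first label is that of \cite{BQM}, and the other two have no counterpart there.

\section{Lorentz Invariant Edge States?}

The Lorentz group acts on the celestial sphere by M\"obius maps $\ell$. Its action on frames is fixed only up to a gauge transformation. We therefore call any automorphism
\be
\alpha(g)=q\,(g\circ\ell^{-1})\,q^{-1},\qquad q\in\G,
\ee
a {\it lift} of $\ell$. The plain action has $q=1$. The action which preserves an asymptotic vierbein has $q$ equal to the constant Lorentz matrix.

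\subsection{Boosts}

Let $\ell$ be loxodromic, that is, a non-trivial boost combined with a rotation about its axis. In a suitable coordinate, $\ell(z)=\lambda z$ with $0<|\lambda|<1$. Suppose that $\omega\circ\alpha=\omega$ for some lift $\alpha$. We proceed in three steps.

{\it An invariant gauge parameter.} On smooth maps $Y:\C\to sl(2,\C)$,
\be
\begin{gathered}
(\alpha^{-j}Y)(z)=A_j(z)\,Y(\lambda^jz),\\
A_j(z)=\Ad q(\lambda z)^{-1}\cdots\Ad q(\lambda^jz)^{-1}.
\end{gathered}
\ee
Let $C_0\ge1$ bound $\|\Ad q^{-1}\|$. Differentiating the $i$-th factor of $A_j$ brings a summable factor $|\lambda|^i$. So on any disc, each derivative of $A_j$ is $O(C_0^j)$.

Choose $N\ge1$ with $C_0|\lambda|^N<1$. The map $\alpha^{-1}$ acts on the finite-dimensional space of Taylor polynomials at $0$, in $z$ and $\bar z$, of degree less than $N$. It has the eigenvalue $1$ there, since on the quotient given by values at $0$ it is $\Ad q(0)^{-1}$. Let $Y_0$ be an eigenvector. Then $Z=\alpha^{-1}Y_0-Y_0$ vanishes to order $N$, and each derivative of $Z(\lambda^jz)$ is $O(|\lambda|^{jN})$ on discs. As in Sternberg's linearisation argument \cite{Stern}, the series
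\be
Y=Y_0+\sum_{j\ge0}\alpha^{-j}Z
\ee
converges with all derivatives. It satisfies $\alpha Y=Y$ and has the Taylor polynomial $Y_0\neq0$.

This $Y$ vanishes on no open set $O$. For otherwise it would vanish on every $\lambda^jO$. Rescaling along a subsequence with $(\lambda/|\lambda|)^j\to1$, its lowest homogeneous Taylor term would vanish on $O$, and so identically.

If $q$ is a constant diagonalisable matrix, we simply take for $Y$ a non-zero constant diagonalisable matrix commuting with it.

{\it Comparing the two fixed points.} For $g\in\G(\C^*)$ and $t\in\C$, write $g^t=e^{tY}ge^{-tY}$. Let $\tilde Y$ be $Y$ times a cutoff which is $1$ near $0$ and vanishes near $\infty$. In the representation of $\omega$, put $L_t=U(e^{t\tilde Y})$. For large $j$, $\alpha^jg$ is supported near $0$ and $\alpha^{-j}g$ near $\infty$. Since $\alpha Y=Y$,
\be
L_t\,U(\alpha^jg)=U(\alpha^jg^t)\,L_t,\qquad L_t\,U(\alpha^{-j}g)=U(\alpha^{-j}g)\,L_t .
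\label{two}
\ee

Invariance of $\omega$ gives a unitary $V$ with $V\Omega=\Omega$ and $VU(g)V^*=U(\alpha g)$. By the mean ergodic theorem, the averages of $V^j$ and of $V^{-j}$ converge strongly to the {\it same} projection $\Pi$. Take expectation values of (\ref{two}) in $\Omega$ and average over $j$. Both left sides tend to $\langle\Omega,L_t\Pi U(g)\Omega\rangle$. Equating the limits of the right sides,
\be
\phi_t(g^t)=\phi_t(g),\qquad \phi_t(g):=\langle\Omega,U(g)\,\Pi L_t\Omega\rangle .
\ee
Also $|\phi_t(g)-\omega(g)|\le\|L_t\Omega-\Omega\|$, uniformly in $g$. Iterating $M$ times with $t=s/M$, we get $|\omega(g^s)-\omega(g)|\le2\|L_{s/M}\Omega-\Omega\|$, which tends to zero as $M\to\infty$. Hence
\be
\omega(e^{sY}ge^{-sY})=\omega(g),\qquad g\in\G(\C^*),\quad s\in\C .
\label{conj}
\ee

{\it Using non-compactness.} This step is a form of Mautner's argument \cite{Maut}. Consider the points of $\C^*$ near which either $\det Y\ne0$, or $\det Y\equiv0$ and $Y\neq0$. They form a dense open set. On a small disc $O$ about such a point, conjugation by an element of $\G$ brings $Y$ to one of the forms
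\be
Y=y(z)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{or}\qquad Y=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\ee
We conjugate $\omega$ likewise, which does not change its support. All functions below are compactly supported in $O$, except $y$.

In the first case we can shrink $O$ so that $\mathrm{Re}\,(s_0y)\ge1$ on it for some $s_0\in\C$. Then $u(f)^s=u(e^{2sy}f)$ and $\bar u(f)^s=\bar u(e^{-2sy}f)$ tend to $1$ in $\G$ as $s\to\infty$ along the rays through $-s_0$ and $s_0$ respectively. By (\ref{conj}), $\omega(u(f))=\omega(\bar u(f))=1$.

In the second case,
\be
\bar u(-f/s^2)^s=\begin{pmatrix}1-f/s&f\\-f/s^2&1+f/s\end{pmatrix}\ \longrightarrow\ u(f)\qquad(s\to\infty),
\ee
while $\bar u(-f/s^2)\to1$. So $\omega(u(f))=1$. Next take $c=\epsilon\chi$ in (\ref{elem}), with $\chi=1$ on the support of $a$. This gives $\omega(\bar u(\epsilon\chi))=\omega(\bar u(\epsilon\chi e^{-a})h(a))$, and $\epsilon\to0$ gives $\omega(h(a))=1$. Lastly, with $\chi=1$ on the support of $f$, conjugation by $h(r\chi)$ gives $\omega(\bar u(f))=\omega(\bar u(e^{-2r}f))$, which tends to $1$ as $r\to\infty$.

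In both cases $\omega$ is trivial on $O$. We have shown that {\it a state fixed by any lift of one loxodromic transformation has nowhere dense support. If $q$ is constant and diagonalisable, the support lies in the two fixed points.} These points cannot be removed, as product vectors in $\pi(g(0))\otimes\pi(g(\infty))$ show.

Suppose now that $\omega$ is fixed by some lift of every Lorentz transformation. Its support is then Lorentz invariant and nowhere dense, hence empty. So {\it the only Lorentz invariant state on $\G$ is the trivial one.} A vector or density matrix giving the trivial state is supported on $\G$-invariant vectors. By the remarks on unitarity in section 2, {\it a unitary theory with even one Wilson line to infinity has no Lorentz invariant normal state.}

\subsection*{Remarks on Other Settings}

Non-compactness is essential. For $SU(2)$-valued maps, the vacuum $\exp(-\kappa\int|g^{-1}dg|^2)$ of the energy representation \cite{energy} is a Lorentz invariant state with full support. On this point self-dual gravity differs from a formulation with a real $SU(2)$ connection.

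One may prefer to let boosts act on the hyperboloid $dS_3$ at spatial infinity \cite{BV}, with the group $C^\infty(dS_3,G)$ and $q=1$. The last two steps apply in the wedge $|x^0|<x^1$. Take $Y=\mathrm{diag}(1,-1)$, with a cutoff in $x^0$ equal to $1$ in the far future and $0$ in the far past. The Lorentz images of the wedge cover $dS_3$, so an invariant state is again trivial on every open set.

\subsection{The Little Groups}

The $\ell$ having a lift which fixes $\omega$ form a group. If $\omega$ has full support, this group has no loxodromic element. A group of M\"obius maps without loxodromic elements is conjugate into $SO(3)$ or into $E(2)=\{z\mapsto e^{i\theta}z+c\}$ (\cite{Beardon}, sections 4.3 and 5.1). This proves necessity in (B). It remains to exhibit invariant states, and for these we take $q=1$.

For $SO(3)$, the Fock vacuum of section 3 with $X=S^2_\infty$ and the round measure will do.

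For subgroups fixing $\hat n$, let $\omega_0$ be any state on $\G_{\hat n}$ and $\psi\in L^2(\bar G)$ a unit vector. Inducing as in (\ref{U}) gives a state on $\G$,
\be
\omega(g)=\int\overline{\psi(w)}\,\psi(g(\hat n)^{-1}w)\ \omega_0\big(w^{-1}g\,g(\hat n)^{-1}w\big)\,dw .
\label{ind}
\ee
It is fixed by every M\"obius map which fixes $\hat n$ and $\omega_0$. If it is trivial on an open subset of $X$, so is $\omega_0$, since $\G(O)$ is normal.

Take first $\omega_0=\langle\Omega_T,R(\cdot)\Omega_T\rangle$. By (\ref{irr}) it is trivial on no open set. The first example in (\ref{examples}) makes it invariant under real translations of $z$, and the second under rotations of $z$. Every one-parameter subgroup of $SO(3)$ or $E(2)$ is conjugate into one of these two. So each fixes a state in one of our type $\mathrm{III}_1$ sectors.

The whole of $E(2)$ needs another construction. An invariant $m$ would be a multiple of $d^2z$, and then the integral in (\ref{mcond}) diverges logarithmically. We use instead a hierarchy of frames, each tied only to the next larger one.

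Lay a grid of unit squares on the $z$-plane, with uniformly random position and orientation. For $j=0,1,\dots$, group the squares of side $2^j$ into squares of side $2^{j+1}$, choosing at random among the four ways. The law of this system is $E(2)$-invariant. A square $c$ of side $2^j$ has a centre $z_c$ and a parent $c'$. These centres have density $4^{-j}$, so almost surely each bounded set contains only finitely many centres in all.

Let $\delta(\eta)$ be the distance of $\eta$ from $1$ in a left invariant Riemannian metric on $G$. It is subadditive and symmetric, and $\|\Ad\eta^{-1}\|\le e^{C_1\delta(\eta)}$. Give the squares independent elements $\eta_c\in G$, with Haar densities proportional to
\be
e^{-\delta(\eta)/\epsilon_j},\qquad \epsilon_j=\epsilon\,2^{-j/2}.
\ee
Volume grows at most exponentially in $G$. So for small $\epsilon$ these are normalisable, and $\mathbb E\,e^{2C_1\delta(\eta_c)}\le1+C\epsilon_j$. As $\sum\epsilon_j<\infty$, the products
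\be
w_c=\cdots\eta_{c''}\,\eta_{c'}\,\eta_c
\ee
converge almost surely, and $\mathbb E\|\Ad w_c^{-1}\|^2$ is bounded uniformly in $c$. Let $\mathbb Q$ be the joint law of the grids and the $w_c$.

An element $g\in\G_{\hat n}$ acts by $w_c\mapsto g(z_c)w_c$. This sends $\eta_c=w_{c'}^{-1}w_c$ to $\zeta_c\eta_c$, where
\be
\zeta_c=w_{c'}^{-1}\,g(z_{c'})^{-1}g(z_c)\,w_{c'}
\ee
depends only on the ancestors of $c$.

Suppose first that $g$ has compact support in the plane, and fix the grids. Only finitely many $\eta_c$ change. The change is triangular, so it preserves their Haar measure. The relative entropy of the new law with respect to the old is thus $\sum_c\mathbb E\,\Lambda_c$, with
\be
\Lambda_c=\big(\delta(\zeta_c\eta_c)-\delta(\eta_c)\big)/\epsilon_j .
\ee
Given the ancestors, $\mathbb E\,e^{-\Lambda_c}=1$ and $|\Lambda_c|\le\delta(\zeta_c)/\epsilon_j$. Hoeffding's lemma \cite{Hoef} says that $\mathbb E\,e^{-\Lambda}\le e^{-\mathbb E\Lambda+r^2/2}$ if $|\Lambda|\le r$. Hence the conditional mean of $\Lambda_c$ is at most $\delta(\zeta_c)^2/2\epsilon_j^2$. Moreover
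\be
\delta(\zeta_c)\le\|\Ad w_{c'}^{-1}\|\;\|g^{-1}dg\|_\infty\;\mathrm{dist}(z_c,z_{c'}),
\ee
where the gradient and the distance refer to the round sphere. The squared chordal distance is $4|z-z'|^2/(1+|z|^2)(1+|z'|^2)$. Averaging over grids, the squares of side $2^j$ therefore give
\be
\mathbb E\sum_c\mathrm{dist}(z_c,z_{c'})^2\le C\int\frac{d^2z}{(1+|z|^2)(1+|z+2^{j-1/2}|^2)}\le C'(1+j)\,4^{-j}.
\ee
Since $\sum_j(1+j)4^{-j}/\epsilon_j^2<\infty$, the relative entropy obeys
\be
H(g\mathbb Q\,|\,\mathbb Q)\le C\,\|g^{-1}dg\|_\infty^2 .
\label{entropy}
\ee

For general $g\in\G_{\hat n}$, cut off $\log g$ within a distance $r$ of $\hat n$. Because $g(\hat n)=1$, this increases $\|g^{-1}dg\|_\infty$ by at most a fixed factor when $r$ is small. For fixed grids the transformed laws converge weakly as $r\to0$. Lower semicontinuity of relative entropy and Fatou's lemma then extend (\ref{entropy}) to $g$, with a larger $C$.

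So $\mathbb Q$ is quasi-invariant, and $\G_{\hat n}$ acts unitarily on $L^2(\mathbb Q)$. The constant function gives the positive definite function
\be
\omega_0(g)=\int\sqrt{d(g\mathbb Q)\,d\mathbb Q}\ \ge\ e^{-H(g\mathbb Q|\mathbb Q)/2},
\ee
where we have used Jensen's inequality. By (\ref{entropy}) it is continuous at $1$, and hence everywhere. It is $E(2)$-invariant by construction.

It is also trivial on no open set $O$. Indeed, take $g\in\G(O)$ equal to a fixed boost on a small disc. With positive probability a centre $z_c$ lies in that disc. The law of $w_c$ then changes, since no probability measure on $G$ is invariant under left multiplication by a boost. So $g\mathbb Q\ne\mathbb Q$ and $\omega_0(g)<1$.

Formula (\ref{ind}) now gives an $E(2)$-invariant state with full support. We thus find that {\it the groups which can fix an edge state spread over the sky are exactly the subgroups of the little groups of massive and massless particles.} This completes the proof of (B).

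Result (B) concerns states. We have not decided whether a non-trivial sector can be Lorentz covariant as a whole while containing no invariant state. The sectors (A) are not, since they single out $\hat n$.

All our arguments use only the group $\G$, so they hold for the Einstein-Palatini action too. Sections 3 to 5 make no use of the Lorentz action on the sphere, and apply equally to a spherical cross-section of a black hole horizon. There as well, the full complex gauge group admits unitary sectors in which no edge state is pure.

\end{document}
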